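\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\sss}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Shadows and the incompatibility of intersection properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a $3$-wise intersecting family at least doubles in size when its shadow is added to it. Consequently, a family $\ff\subset 2^{[n]}$ that is both $3$-wise intersecting and $2$-wise $3$-intersecting has at most $2^{n-2}$ members. This settles two conjectures of Frankl and Kupavskii. Both follow from a sharp inequality for $r$ arbitrary families. For $t\ge 3$ and $n\ge Ct^2$ we find the exact maximum size of a $3$-wise intersecting, $2$-wise $t$-intersecting family. Finally, we show that at the critical bias $p=1-1/r$ the largest measure of an $r$-wise $t$-intersecting family tends to $1/2$ as $t\to\infty$, and deduce that the same incompatibility occurs for every $r$.
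\end{abstract}
\maketitle

\section{Introduction}
We write $[n]:=\{1,\ldots,n\}$ and $[a,b]:=\{a,\ldots,b\}$. A {\it family} is a collection $\ff\subset 2^{[n]}$ of subsets of $[n]$.

\begin{defn}
Families $\ff_1,\ldots,\ff_r$ are {\it cross-$t$-intersecting} if $|F_1\cap\ldots\cap F_r|\ge t$ whenever $F_1\in\ff_1,\ldots,F_r\in\ff_r$. A family is {\it $r$-wise $t$-intersecting} if $r$ copies of it are cross-$t$-intersecting. We omit $t$ when $t=1$.
\end{defn}

An $r$-wise intersecting family has at most $2^{n-1}$ members \cite{EKR}, and the {\it star} $\{F:1\in F\}$ attains this bound. Katona \cite{Kat} found the maximum size $k(n,t)$ of a $2$-wise $t$-intersecting family:
\begin{equation}\label{eqkat}
k(n,t)=\sum_{i\ge (n+t)/2}\binom ni\ \text{ if $n+t$ is even},\qquad k(n,t)=2k(n-1,t)\ \text{ if $n+t$ is odd}.
\end{equation}
For fixed $t$ this is $(1-o(1))2^{n-1}$. Thus each of the two properties, ``$3$-wise intersecting'' and ``$2$-wise $t$-intersecting'', allows about half of all sets. By Kleitman's correlation inequality \cite{Kl}, together they allow at least about a quarter. Frankl and Kupavskii discovered that they allow no more, so that the two properties are as incompatible as possible.

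\begin{thm}[Frankl--Kupavskii \cite{FK}]
If $\ff\subset 2^{[n]}$ is $3$-wise intersecting and $2$-wise $38$-intersecting, then $|\ff|\le 2^{n-2}$.
\end{thm}

The number $38$ cannot be lowered to $2$, because of the Brace--Daykin family $\{F:|F\cap[4]|\ge 3\}$, which has size $\frac5{16}2^n$ \cite{BD}. Let $\partial\ff:=\{F\setminus\{x\}:x\in F\in\ff\}$ be the {\it shadow} of $\ff$, and put $\sigma(\ff):=\ff\cup\partial\ff$. Two conjectures were posed in \cite{FK}, where it was also shown that the second implies the first.

\begin{conj}[\cite{FK}]\label{conj1}
If $\ff\subset 2^{[n]}$ is $3$-wise intersecting and $2$-wise $3$-intersecting, then $|\ff|\le 2^{n-2}$.
\end{conj}

\begin{conj}[\cite{FK}]\label{conj2}
If $\ff\subset 2^{[n]}$ is $3$-wise intersecting, then $|\sigma(\ff)|\ge 2|\ff|$.
\end{conj}

We prove both, in a more general form.

\begin{thm}\label{thmshadow}
Let $r\ge2$ and $t\ge1$. Every $r$-wise $t$-intersecting family $\ff$ satisfies
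\begin{equation}\label{eqshadow}
|\sigma(\ff)|\ge \min\{r-1,\,t+1\}\,|\ff|.
\end{equation}
\end{thm}

\begin{cor}\label{corquarter}
Let $n\ge t\ge 3$. If $\ff\subset 2^{[n]}$ is $3$-wise intersecting and $2$-wise $t$-intersecting, then $|\ff|\le\frac12k(n,t-2)\le 2^{n-2}$.
\end{cor}

The constant in \eqref{eqshadow} is best possible for all $r$ and $t$. The ratio $|\sigma(\ff)|/|\ff|$ equals $t+1$ for $\{F:[t]\subset F\}$, and it tends to $r-1$ for $\{F\subset[t+ri]:|F|\ge t+(r-1)i\}$ as $i\to\infty$. The closest earlier result is Frankl's inequality $|\partial\ff|\ge\min\{r-1,t\}|\ff|$ from \cite{F91}. It gives \eqref{eqshadow} for $t\ge r-1$, but yields nothing towards Conjecture~\ref{conj2}.

Our second result is the exact solution of the extremal problem for large $n$.

\medskip
\textbf{Example.} Let $n\ge 3t-2$. If $n+t$ is even, put
$$\sss(n,t):=\Big\{F\subset[n]:1\in F,\ |F|\ge\frac{n+t}2\Big\}\cup\big\{F\subset[n]:|F|>n-t\big\}.$$
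If $n+t$ is odd, put $\sss(n,t):=\{F\subset[n]:F\cap[n-1]\in\sss(n-1,t)\}$.
\medskip

In the even case all members have size at least $(n+t)/2$, so any two of them share $t$ elements, and a set of size larger than $n-t$ contains one of these. Hence $\sss(n,t)$ is $2$-wise $t$-intersecting and $3$-wise intersecting. The members containing $1$ form the construction given in \cite{FK}, and there are $k(n-1,t-1)$ of them.

\begin{thm}\label{thmexact}
There is an absolute constant $C$ such that the following holds for $t\ge3$ and $n\ge Ct^2$. If $\ff\subset 2^{[n]}$ is $3$-wise intersecting and $2$-wise $t$-intersecting, then
$$|\ff|\le|\sss(n,t)|.$$
If $n+t$ is even, then equality holds only for families isomorphic to $\sss(n,t)$.
\end{thm}

Some lower bound on $n$ is needed. For $n=9$ and $t=3$ the family $\{F:|F\cap[7]|\ge5\}$ has $116$ members, while $|\sss(9,3)|=102$.

Let us now state the inequality behind these results. For $0<p<1$ put $q:=1-p$ and $\mu_p(\ff):=\sum_{F\in\ff}p^{|F|}q^{n-|F|}$. Define
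$$\varphi_p(\ff):=\frac{q\,\mu_p(\ff)}{q\,\mu_p(\ff)+p\,\mu_p(\sigma(\ff))},\qquad \varphi_p(\emptyset):=0.$$

\begin{thm}\label{thmmain}
Let $\ff_1,\ldots,\ff_r\subset2^{[n]}$ be non-empty families with $\sum_{i}\varphi_p(\ff_i)>1$. Then there are sets $G_i\in\sigma(\ff_i)$ such that $G_1\cap\ldots\cap G_r=\emptyset$, and $G_i\in\ff_i$ for more than $1/q$ indices $i$.
\end{thm}

The families here need not be monotone or shifted. The proof deletes the elements of $[n]$ one at a time and decides at random which of the sets $G_i$ omit the current element.

Our last result shows that incompatibility is not special to pairs of sets. For $r$-wise $t$-intersecting families the critical bias is $p=1-1/r$. Below it their measure is exponentially small in $t$, and above it their measure can be arbitrarily close to $1$. Let $w_p(r,t)$ be the supremum of $\mu_p(\ff)$ over all $n$ and all $r$-wise $t$-intersecting $\ff\subset 2^{[n]}$. Let $w_p(r,t;r',s)$ be the supremum over those $\ff$ that are also $r'$-wise $s$-intersecting. Frankl and Tokushige \cite{FT} proved that $w_p(r,1)=p$ for $p\le 1-1/r$.

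\begin{thm}\label{thmcrit}
Let $r'>r\ge2$, $s\ge1$ and $p=1-1/r$. Then
\begin{equation}\label{eqlim}
\lim_{t\to\infty}w_p(r,t)=\frac12\qquad\text{and}\qquad\lim_{t\to\infty}w_p(r,t;r',s)=\frac12\,w_p(r',s).
\end{equation}
Moreover, for every $t>r$,
\begin{equation}\label{eqfin}
w_p(r,t;r',1)\le p\,w_p(r,t-r).
\end{equation}
\end{thm}

For $r=2$ the first limit is immediate from \eqref{eqkat}, and \eqref{eqfin} with $r'=t=3$ is Conjecture~\ref{conj1}. For $r\ge3$ we do not know whether the limits are attained at a finite $t$.

\section{Preliminaries}

We use the notation $\ff(x):=\{F\setminus\{x\}:x\in F\in\ff\}$ and $\ff(\bar x):=\{F\in\ff:x\notin F\}$. These two {\it sections} are regarded as families on $[n]\setminus\{x\}$. An {\it up-set} is a family closed under taking supersets. Adding all supersets preserves the intersection properties above.

For $x<y$, the {\it $(x,y)$-shift} \cite{EKR} replaces $y$ by $x$ in each member that contains $y$ but not $x$, unless the resulting set is already in the family. A family fixed by all shifts is {\it initial}. Shifts preserve the number of members of each size and the property of being $r$-wise $t$-intersecting. Finitely many shifts make any family initial, and if $\ff$ is initial then so is $\sigma(\ff)$. For these facts and the next one, see \cite{F87}.

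\begin{prop}[\cite{F87}]\label{propwalk}
Let $\ff$ be initial and $r$-wise $t$-intersecting. Then for any $F_1,\ldots,F_r\in\ff$ there is an $\ell$ with $\sum_i|F_i\cap[\ell]|\ge(r-1)\ell+t$.
\end{prop}

Call a set $F$ {\it $(r,m)$-sparse} if $|F\cap[\ell]|\le(1-1/r)\ell$ for all $\ell>m$.

\begin{cor}\label{corsparse}
In an initial $r$-wise $t$-intersecting family, any $r$ members that are $(r,m)$-sparse have at least $t$ common elements in $[m]$. If $p<1-1/r$, then the sets that are not $(r,m)$-sparse have $\mu_p$-measure at most $\sum_{\ell>m}e^{-2(1-1/r-p)^2\ell}$.
\end{cor}
\begin{proof}
For sparse sets the number $\ell$ in Proposition~\ref{propwalk} is at most $m$, and the inequality there forces $t$ common elements in $[\ell]$. The second statement follows from Hoeffding's inequality.
\end{proof}

If $n+t$ is even, then $2^n-2k(n,t)$ is the sum of the $t-1$ middle binomial coefficients. Hence, with absolute implied constants,
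\begin{equation}\label{eqkatest}
k(n,t)=2^{n-1}\Big(1-\Theta\big(\min\{1,t/\sqrt n\}\big)\Big)\qquad\text{for }t\ge2,\ n\ge1.
\end{equation}
We also need the following consequence of Katona's proof of \eqref{eqkat}.

\begin{prop}\label{propkat}
Let $n\ge t\ge2$ and $n+t=2K$. Suppose that $\G\subset2^{[n]}$ is $2$-wise $t$-intersecting and that $M$ sets of size at least $K$ are missing from $\G$. Then $|\G|\le k(n,t)-M/n$.
\end{prop}
\begin{proof}
Let $g_i$ be the number of $i$-element members of $\G$, and let $t\le i<K$. By Katona's intersecting shadow theorem \cite{Kat}, these members have at least $\frac{i}{i-t+1}g_i$ subsets of size $i-t+1$. The complements of these subsets have size $2K-1-i$ and are missing from $\G$. So $g_i$ is at most $1-1/n$ times the number of missing sets of size $2K-1-i$. Now sum over $i$, noting that $g_i=0$ for $i<t$.
\end{proof}

To close this section, we derive the direct consequences of Theorem~\ref{thmmain}. Suppose that $\ff_1,\ldots,\ff_r$ are non-empty and cross-$t$-intersecting. Then
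\begin{equation}\label{eqsum}
\varphi_p(\ff_1)+\ldots+\varphi_p(\ff_r)\le1\qquad\text{whenever }t\ge r-1/q.
\end{equation}
Indeed, otherwise take the sets $G_i$ from Theorem~\ref{thmmain}. Fewer than $r-1/q\le t$ of them lie outside $\ff_i$. Adding one element to each of those produces members $F_i\in\ff_i$ with fewer than $t$ common elements.

\begin{proof}[Proof of Theorem~\ref{thmshadow}]
Put $h:=\min\{r,t+2\}$ and apply \eqref{eqsum} with $p=1/2$ to $h$ copies of $\ff\neq\emptyset$. This gives $h|\ff|\le|\ff|+|\sigma(\ff)|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corquarter}]
We argue as in \cite{FK}. The family $\sigma(\ff)$ is $2$-wise $(t-2)$-intersecting, so $2|\ff|\le|\sigma(\ff)|\le k(n,t-2)\le2^{n-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thmmain}}

We drop the subscript $p$ and write $z(\ff):=q\mu(\ff)+p\mu(\sigma(\ff))$ for the denominator of $\varphi(\ff)$. Let $n\ge1$ and let $\ff\subset2^{[n]}$ be non-empty. The sections of $\sigma(\ff)$ are
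$$\sigma(\ff)(n)=\sigma(\ff(n)),\qquad \sigma(\ff)(\bar n)=\sigma(\ff(\bar n))\cup\ff(n).$$
Therefore
$$z(\ff)=p\,z(\ff(n))+q\,z',\qquad\text{where}\quad z':=q\,\mu(\ff(\bar n))+p\,\mu\big(\sigma(\ff(\bar n))\cup\ff(n)\big).$$
Define $\theta(\ff):=qz'/z(\ff)\in[0,1]$.

\begin{prop}\label{propstep}
With $\theta=\theta(\ff)$ we have
$$\theta\ge\varphi(\ff)\qquad\text{and}\qquad\varphi(\ff)\le(1-\theta)\,\varphi(\ff(n))+\theta\,\varphi(\ff(\bar n)).$$
\end{prop}
\begin{proof}
Keeping only the second term of the union in $z'$, we get $z'\ge q\mu(\ff(\bar n))+p\mu(\ff(n))=\mu(\ff)$. This is the first inequality. Keeping only the first term, we get $z'\ge z(\ff(\bar n))$. Hence
\begin{align*}
q\,\mu(\ff)&=p\,z(\ff(n))\,\varphi(\ff(n))+q\,z(\ff(\bar n))\,\varphi(\ff(\bar n))\\
&\le p\,z(\ff(n))\,\varphi(\ff(n))+q\,z'\,\varphi(\ff(\bar n)).
\end{align*}
Dividing by $z(\ff)$ gives the second inequality.
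\end{proof}

Let $\ff_1,\ldots,\ff_r\subset2^{[n]}$ be non-empty, with $\sum_i\theta(\ff_i)\ge1$. We define a {\it random step} as follows. Lay arcs of lengths $\theta(\ff_1),\ldots,\theta(\ff_r)$ end to end around a circle of length $1$. They cover the circle. Choose a uniformly random point of the circle, and let $I\ne\emptyset$ be the set of indices of the arcs that contain it. Put
$$\ff_i':=\ff_i(\bar n)\ \text{ for }i\in I,\qquad \ff_i':=\ff_i(n)\ \text{ for }i\notin I.$$
Since $\Pr[i\in I]=\theta(\ff_i)$, Proposition~\ref{propstep} gives
\begin{equation}\label{eqstep}
\mathbb E\sum_i\varphi(\ff_i')\ge\sum_i\varphi(\ff_i).
\end{equation}
(One may think of $\varphi(\ff_i)$ as a budget. Proposition~\ref{propstep} then resembles the recursion for the poorman bidding games of \cite{LLPSU}.)

We prove Theorem~\ref{thmmain} by induction on $n$, simultaneously for all $r$. If $n=0$, then $\ff_i=\{\emptyset\}$ and $\varphi(\ff_i)=q$ for each $i$. So $r>1/q$, and we take $G_i=\emptyset$ for all $i$.

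Let $n\ge1$. By Proposition~\ref{propstep} we have $\sum_i\theta(\ff_i)>1$, so we can make a random step. By \eqref{eqstep}, some outcome satisfies $\sum_i\varphi(\ff_i')>1$. Apply the induction hypothesis to those $\ff_i'$ that are non-empty, and let $G_i'\in\sigma(\ff_i')$ be the resulting sets. For these indices put $G_i:=G_i'$ if $i\in I$, and $G_i:=G_i'\cup\{n\}$ if $i\notin I$. Then $G_i\in\sigma(\ff_i)$, and $G_i\in\ff_i$ whenever $G_i'\in\ff_i'$. For each remaining index choose any $F\in\ff_i$ and put $G_i:=F\setminus\{n\}\in\sigma(\ff_i)$.

No element of $[n-1]$ lies in all the sets $G_i$. Neither does $n$, since $n\notin G_i$ for $i\in I$. This completes the proof. \qed

\section{Proof of Theorem~\ref{thmexact}}

In this section $p=1/2$. For a non-empty $\G\subset2^{[\ell]}$ put $Z(\G):=|\G|+|\sigma(\G)|$, so that
$$\varphi(\G)=\frac{|\G|}{Z(\G)}\le\frac12,\qquad \theta(\G)=\frac{|\G(\bar\ell)|+|\sigma(\G)(\bar\ell)|}{Z(\G)}.$$
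Suppose that $\G$ is an initial up-set. If $\G=\{[\ell]\}$, then $\theta(\G)=1/(\ell+2)$. Otherwise $[\ell-1]\in\G$, and both sections at $\ell$ are non-empty initial up-sets. In that case $\G(\ell)\subset\sigma(\G(\bar\ell))$, because in a member other than $[\ell]$ we can replace $\ell$ by a missing element. Consequently,
\begin{equation}\label{eqtrans}
\theta(\G)=\frac{Z(\G(\bar\ell))}{Z(\G)}\quad\text{and}\quad1-\theta(\G)=\frac{Z(\G(\ell))}{Z(\G)}\qquad\text{for }\G\ne\{[\ell]\}.
\end{equation}

Call a triple of non-empty, cross-intersecting, initial up-sets {\it admissible}. The {\it value} of a triple of families is the sum of their three values of $\varphi$. By \eqref{eqsum}, an admissible triple has value at most $1$. We first find the case of equality, and then derive a stability statement.

\begin{prop}\label{propeq}
An admissible triple of value $1$ on $[m]$, $m\ge1$, consists of three copies of the star.
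\end{prop}
\begin{proof}
We use induction on $m$. The case $m=1$ is clear. Let $m\ge2$ and let $(\G_1,\G_2,\G_3)$ be the triple. By Proposition~\ref{propstep} we can make a random step. Each outcome is admissible or contains an empty family, so its value is at most $1$. By \eqref{eqstep}, each outcome of positive probability has value exactly $1$.

Suppose that, say, $\G_1=\{[m]\}$. With positive probability $\G_1'=\emptyset$, and then $\varphi(\G_2')=\varphi(\G_3')=1/2$. So $\G_2'$ and $\G_3'$ contain their shadows, and hence contain the empty set. It follows that $\{m\}\in\G_2\cap\G_3$. Then also $\{1\}\in\G_2$, contradicting the cross-intersecting property.

Thus all six sections are non-empty, and every outcome is admissible. By \eqref{eqtrans} each section occurs with positive probability. By induction each section is the star on $[m-1]$, so each $\G_i$ is the star on $[m]$.
\end{proof}

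\begin{prop}\label{propstab}
For every $\eps>0$ there are $\gamma>0$ and $m$ with the following property. Let $n\ge m$, and let $\ff\subset2^{[n]}$ be a $3$-wise intersecting, $2$-wise $3$-intersecting, initial up-set with $|\ff|\ge(1-\gamma)2^{n-2}$. Then $|\ff(\bar1)|\le\eps|\ff|$.
\end{prop}
\begin{proof}
Choose $m\ge1$ with $6\sum_{\ell>m}(\ell+2)0.95^\ell\le\eps/2$. By Proposition~\ref{propeq} there is a $c>0$ such that every admissible triple on $[m]$, apart from three stars, has value at most $1-c$. Put $\gamma:=\min\{c\eps/2,1/3\}$. We know that $2|\ff|\le|\sigma(\ff)|\le2^{n-1}$. Therefore
$$2^{n-1}\le3|\ff|\le Z(\ff)\le3\cdot2^{n-2},$$
and the triple $(\ff,\ff,\ff)$ has value at least $1-\gamma$.

Start from this triple and repeat the random step. Stop as soon as the ground set is $[m]$ or one of the three current families has $\theta<1/3$. No step is ever applied to a family $\{[\ell]\}$, so the triple stays admissible. For $Y\subset[\ell+1,n]$ put $\ff_{\ell,Y}:=\{X\subset[\ell]:X\cup Y\in\ff\}$. Consider the event that the process reaches the ground set $[\ell]$ with the $i$-th family having kept exactly the elements of $Y$. The ratios in \eqref{eqtrans} telescope, so the probability of this event is at most
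\begin{equation}\label{eqpath}
Z(\ff_{\ell,Y})/Z(\ff).
\end{equation}

We claim that the process rarely stops early. Let $\G\subset2^{[\ell]}$ be initial with $\theta(\G)<1/3$. In one of the initial families $\G$ and $\sigma(\G)$, less than a third of the members omit $\ell$. The same is then true for every other element. By subadditivity of entropy, that family has at most $(3/2^{2/3})^\ell<1.9^\ell$ members. Hence $Z(\G)\le(\ell+2)|\G|\le(\ell+2)1.9^\ell$. By \eqref{eqpath}, the probability of stopping before reaching $[m]$ is at most
$$3\sum_{\ell>m}2^{n-\ell}\,\frac{(\ell+2)1.9^\ell}{2^{n-1}}\le\frac\eps2.$$

The final value is at most $1$, and by \eqref{eqstep} its expectation is at least $1-\gamma$. So it is at most $1-c$ with probability at most $\gamma/c\le\eps/2$. Altogether, with probability at least $1-\eps$ the process ends with three stars on $[m]$.

Let $\mathcal Y$ be the collection of those $Y$ for which $\ff_{m,Y}$ is the star. For the star we have $Z(\G)=3|\G|$, so \eqref{eqpath} gives
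$$3|\ff(1)|\ge\sum_{Y\in\mathcal Y}Z(\ff_{m,Y})\ge(1-\eps)Z(\ff)\ge3(1-\eps)|\ff|.\qedhere$$
\end{proof}

Now let $\ff$ be a largest family satisfying the conditions of Theorem~\ref{thmexact}. Until Step~3 we assume that $\ff$ is initial. Being largest, it is an up-set. Put $\aaa:=\ff(1)$, $\bb:=\ff(\bar1)$ and $\delta:=|\bb|/2^n$. All implied constants below are absolute. By \eqref{eqkatest},
\begin{equation}\label{eqlower}
|\ff|\ge|\sss(n,t)|\ge k(n-1,t-1)\ge2^{n-2}\big(1-O(t/\sqrt n)\big).
\end{equation}
By Proposition~\ref{propstab}, we can make $\delta$ smaller than any prescribed constant by taking $C$ large.

\medskip
\textbf{Step 1. $\delta\le e^{-\Omega(n)}$.} We may assume that $\delta>0$. As in \cite{FK}, we classify the members of $\ff$ by their traces on an initial segment. Put $m:=\lfloor18\ln(18/\delta)\rfloor+1$. It suffices to show that $m=\Omega(n)$, so assume that $m\le n$.

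By Corollary~\ref{corsparse}, at most $18e^{-m/18}2^n<|\bb|$ subsets of $[n]$ fail to be $(3,m)$-sparse. Thus some member of $\bb$ is sparse. By the same corollary, any two sparse members of $\ff$ then intersect in $[2,m]$.

Let $\mathcal P$ be the family of traces on $[2,m]$ of the sparse members of $\ff$ that contain $1$. It is $2$-wise intersecting, so $|\mathcal P|\le2^{m-2}$. Let $\mathcal Q\subset\mathcal P$ consist of the traces shared by more than $2^{n-m-1}$ such members. Any $X,X'\in\mathcal Q$ are the traces of two members of $\ff$ that are complementary on $[m+1,n]$. Hence $\mathcal Q$ is $2$-wise $(t-1)$-intersecting, and $|\mathcal Q|\le k(m-1,t-1)$. Using \eqref{eqkatest}, we obtain
$$|\ff|\le2|\bb|+2^{n-m-1}\big(|\mathcal P|+|\mathcal Q|\big)\le2^{n-2}\Big(1+8\delta-\Omega\big(\min\{1,t/\sqrt m\}\big)\Big).$$
Since $\delta\sqrt m\to0$ as $\delta\to0$, the term $8\delta$ is absorbed by the last term. Comparing with \eqref{eqlower}, we get $\min\{1,t/\sqrt m\}=O(t/\sqrt n)$. For large $C$ the right-hand side is smaller than $1$, and therefore $m=\Omega(n)$.

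\medskip
\textbf{Step 2. The exact bound.} Choose $N\in\{n-1,n\}$ with $N+t$ even, and put $K:=(N+t)/2-1$. Let $M$ be the number of $K$-element subsets of $[2,N]$ that are missing from $\aaa$. We claim that
\begin{equation}\label{eqdef}
|\aaa|\le k(n-1,t-1)-M/n.
\end{equation}
The family $\aaa$ is $2$-wise $(t-1)$-intersecting, so for $N=n$ this follows from Proposition~\ref{propkat}.

For $N=n-1$ we split $\aaa$ in the manner of Ahlswede and Khachatrian \cite{AK}. Note that $\aaa(\bar n)\subset\aaa(n)$, and put
$$\aaa^-:=\aaa(\bar n)\cup\{X\in\aaa(n):|X|<K\},\qquad\aaa^+:=\aaa(\bar n)\cup\{X\in\aaa(n):|X|\ge K\}.$$
Then $|\aaa|=|\aaa^-|+|\aaa^+|$. Suppose that $X,X'\in\aaa(n)$ and $|X\cap X'|<t-1$. Then $|X\cap X'|=t-2$, and neither set is in $\aaa(\bar n)$. Also $X\cup X'=[2,N]$, since otherwise we could replace $n$ in $X\cup\{n\}$ by an uncovered element. Thus $|X|+|X'|=2K-1$, and exactly one of the two sets has size less than $K$. It follows that both $\aaa^-$ and $\aaa^+$ are $2$-wise $(t-1)$-intersecting families on $[2,N]$. The $M$ missing sets are also missing from $\aaa^-$, so Proposition~\ref{propkat} and \eqref{eqkat} give \eqref{eqdef}.

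Suppose that some $B\in\bb$ satisfies $|B\cap[N]|\le N-t$. Put $W:=[2,N-t+1]$ and $E:=[N-t+2,N]$. Since $\ff$ is an initial up-set, it contains $W\cup([n]\setminus[N])$. Split $W$ into two halves $X$ and $X'$. The sets $X\cup E$ and $X'\cup E$ have size $K$, and they cannot both lie in $\aaa$, because $\ff$ is $3$-wise intersecting. Therefore
$$\frac Mn\ge\frac1{2n}\binom{N-t}{(N-t)/2}\ge\frac{2^{n-t-2}}{n^2}>|\bb|,$$
where the last inequality holds for large $C$ by Step~1 and $t\le\sqrt n$. Now \eqref{eqdef} gives $|\ff|<k(n-1,t-1)$, contradicting \eqref{eqlower}.

Hence $\bb\subset\sss(n,t)$. Together with $|\aaa|\le k(n-1,t-1)$, this proves $|\ff|\le|\sss(n,t)|$. If $N=n$, then Proposition~\ref{propkat} shows that equality forces $\ff=\sss(n,t)$.

\medskip
\textbf{Step 3. Uniqueness.} Let $n+t$ be even, so that $n=2K-t+2$. By Step~2, shifting turns every largest family into $\sss(n,t)$. So it suffices to prove the following: if $\G$ is $3$-wise intersecting and a shift on a pair $\{x,y\}$ turns it into a copy $\sss$ of $\sss(n,t)$, then $\G$ is such a copy too.

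Put $V:=[n]\setminus\{x,y\}$. The families $\G$ and $\sss$ agree on the sets that contain both or neither of $x,y$. For each $X\subset V$ they contain equally many of the two sets $X\cup\{x\}$ and $X\cup\{y\}$. If the distinguished element of $\sss$ lies in $V$, this gives $\G=\sss$.

Otherwise, they contain exactly one of the two sets if and only if $K\le|X|<n-t$. Colour each such $X$ by $x$ or $y$, according to which of the two sets is in $\G$. Let $X$ and $X'$ be coloured sets with $|X'|=K$ and $X\cup X'=V$. Then $|X\cap X'|\le K-t+1$. So $[n]\setminus(X\cap X')$ has at least $K+1$ elements, contains $x$ and $y$, and belongs to $\G$. As $\G$ is $3$-wise intersecting, $X$ and $X'$ have the same colour.

Every coloured $X$ has such a partner $X'$. On the $K$-element sets, the relation $X\cup X'=V$ defines the Kneser graph of their complements. This graph is connected, because $2(K-t)<|V|$. Thus only one colour occurs, and $\G$ is a copy of $\sss(n,t)$. \qed

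\section{Proof of Theorem~\ref{thmcrit}}

Here $q=1/r$. We begin with \eqref{eqfin}. Let $\ff\neq\emptyset$ be $r'$-wise intersecting and $r$-wise $t$-intersecting. Applying \eqref{eqsum} to $r+1$ copies of $\ff$, which are cross-intersecting, we get $\varphi_p(\ff)\le1/(r+1)$. This is equivalent to $\mu_p(\ff)\le p\,\mu_p(\sigma(\ff))$. Since $\sigma(\ff)$ is $r$-wise $(t-r)$-intersecting, \eqref{eqfin} follows.

\medskip
\textbf{The first limit.} The sets of size at least $pn+t/r$ form an $r$-wise $t$-intersecting family. So $w_p(r,t)\ge1/2$ by the central limit theorem.

For the upper bound we again delete the elements one at a time. This time we follow the Gaussian quantiles of the measures, an idea taken from the proofs of Ehrhard's inequality by Borell \cite{Bor} and van Handel \cite{vH}. Let $\Phi$ be the standard normal distribution function. Fix $0<\eps<1/2$, and choose $\lambda<1$ with $\lambda(\frac12+\eps)>\frac12$. Put
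$$a:=\Phi^{-1}\big(\lambda(\tfrac12+\eps)\big)>0,\qquad b:=\Phi^{-1}(\lambda),\qquad y(\G):=\Phi^{-1}\big(\lambda\mu_p(\G)\big)\in[-\infty,b].$$
For real $y$ and $d$, define $\psi=\psi(y,d)$ as the unique solution of
$$p\,\Phi(\psi)+q\,\Phi(\psi-d)=\Phi(y).$$
The function $\psi$ is smooth. Since $\Phi''(y)=-y\Phi'(y)$, Taylor expansion gives
$$\psi(y,d)=y+qd+\tfrac12pq\,y\,d^2+O(d^3)\qquad\text{as }d\to0,$$
uniformly for $y\in[-rb,b]$. Numbers $y_1,\ldots,y_r\le b$ with $\sum_iy_i\ge a$ lie in this interval. As $rq=1$ and $a>0$, there is a $d_0=d_0(r,\eps)>0$ such that all such numbers satisfy
\begin{equation}\label{eqpsi}
\sum_i\psi(y_i,d)\ge\sum_iy_i+d\qquad\text{for }0\le d\le d_0.
\end{equation}

Let $\ff\subset2^{[n]}$ be an $r$-wise $t$-intersecting up-set with $\mu_p(\ff)\ge\frac12+\eps$. Start with $r$ copies of $\ff$. Suppose that we have reached up-sets $\G_1,\ldots,\G_r\subset2^{[\ell]}$, $\ell\ge1$, with $S:=\sum_iy(\G_i)\ge a$. Put
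$$d_i:=y(\G_i(\ell))-y(\G_i(\bar\ell))\in[0,\infty].$$
From $\mu_p(\G_i)=p\,\mu_p(\G_i(\ell))+q\,\mu_p(\G_i(\bar\ell))$ we see that $y(\G_i(\ell))\ge\psi(y(\G_i),d)$ for every finite $d\le d_i$. There are two cases.
\begin{itemize}
\item[(i)] Suppose that $d_j=\min_id_i\le d_0$. Replace $\G_j$ by $\G_j(\bar\ell)$ and every other $\G_i$ by $\G_i(\ell)$. By \eqref{eqpsi} with $d=d_j$, the sum $S$ does not decrease.
\item[(ii)] Suppose that all $d_i$ exceed $d_0$. Replace every $\G_i$ by $\G_i(\ell)$. By \eqref{eqpsi} with $d=d_0$, the sum $S$ increases by at least $d_0$.
\end{itemize}
Thus $a\le S\le rb$ throughout. So no family ever becomes empty, and case (ii) occurs at most $rb/d_0$ times. When the ground set is exhausted, our choices describe $r$ members of $\ff$. Their common elements are exactly those at which case (ii) occurred. Hence $t\le rb/d_0$. In other words, $w_p(r,t)\le\frac12+\eps$ for all larger $t$.

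\medskip
\textbf{The second limit.} Taking the product of two families on disjoint ground sets, we get $w_p(r,t;r',s)\ge w_p(r,t)\,w_p(r',s)\ge\frac12w_p(r',s)$.

For the other direction fix $\eps>0$. Since $p<1-1/r'$, Corollary~\ref{corsparse} gives an $m$ such that the sets that are not $(r',m)$-sparse have measure at most $\eps$. Let $t>m$, and let $\ff$ be an initial family that is $r$-wise $t$-intersecting and $r'$-wise $s$-intersecting. The traces of its sparse members on $[m]$ form an $r'$-wise $s$-intersecting family. The members with a given trace induce an $r$-wise $(t-m)$-intersecting family on $[m+1,n]$. Therefore
$$\mu_p(\ff)\le\eps+w_p(r',s)\,w_p(r,t-m).$$
Letting $t\to\infty$ and then $\eps\to0$ completes the proof of \eqref{eqlim}. \qed

\end{document}
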